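\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\let\geq\geqslant
\let\leq\leqslant
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\H}{{\mathcal H}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\SR}{{\mathcal S}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\renewcommand\Re{\hbox{{\rm Re}}\,}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\arcosh}{arcosh}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{hypothesis}{\bf Hypothesis}
\theoremstyle{remark}
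\newtheorem*{remark*}{\bf Remark}

\begin{document}

\title{Differences of spectral projections\\ and long-range scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the connection between scattering theory and differences of spectral
projections to long-range perturbations with any power rate of decay. Modulo compact operators, the
difference is a Hankel type operator whose symbol gives the asymptotics of the
generalised eigenfunctions. For a Schr\"odinger operator with a Coulomb tail we find
its essential spectrum exactly: it is a geometric sequence, independent of the
short-range part of the potential.
\end{abstract}

\section{Introduction and results}

\textbf{1. Motivation and an informal description of results.}
Let $H_0=-\Delta$ and $H=H_0+V$ act in $L^2(\R^d)$, and let $E_0(\lambda)$, $E(\lambda)$
be their spectral projections onto $(-\infty,\lambda)$. The subject of this paper is the operator
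$$
D(\lambda)=E(\lambda)-E_0(\lambda),\qquad \lambda>0.
$$
If $V(x)=O(\abs{x}^{-\rho})$ with $\rho>1$, then by a theorem of Pushnitski \cite{P1}
(see also \cite{PY1}),
\begin{equation}
\s_{ess}(D(\lambda))=[-a,a],\qquad a=\tfrac12\norm{S(\lambda)-I},
\label{a1}
\end{equation}
where $S(\lambda)$ is the scattering matrix.

For $\rho\leq1$ the right hand side of \eqref{a1} loses its meaning. The wave operators
have to be modified, and the scattering matrix depends on the modification.
The standard modified theory also needs decay of the angular derivatives of $V$.
The left hand side is always defined, and for this reason it was suggested in \cite{P1} that
$D(\lambda)$ might give access to pairs of operators outside the usual framework of scattering theory.
We carry this out for long-range potentials.

First we find what replaces the scattering matrix. Pass to the representation in which
the generator of dilations is multiplication by $\tau\in\R$. We show that the bounded solutions of
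$H\psi=\lambda\psi$ behave as $u(\tau)h$ when $\tau\to\pm\infty$, where $h\in L^2(\mathbb S^{d-1})$ and
$u(\tau)$ is unitary. For short-range $V$ the limits $u(\pm\infty)$ exist, and their ratio
is the scattering matrix. For long-range $V$ they need not exist, but the function $u$ still determines $D(\lambda)$:
$$
D(\lambda)=uPu^*-P+\text{compact operator},
$$
where $P$ is the Hardy projection in $\tau$. This holds for every $\rho>0$, and requires no
regularity of $V$ in the angular variables.

Next we compute the essential spectrum. Let $V(x)=Z\abs{x}^{-\rho}$ for large $\abs{x}$, with
$Z>0$, and add to $V$ any short-range potential. Then
\begin{equation}
\s_{ess}(D(\lambda))=
\begin{cases}
[-a,a], & \rho>1,\\
\{-1,0\}\cup\{\pm q,\pm q^2,\pm q^3,\dots\},& \rho=1,\\
\{-1,0\}, & 0<\rho<1,
\end{cases}
\label{a2}
\end{equation}
where $q=\exp(-\pi Z/(2\sqrt\lambda))$. The number $q^2$ is the Gamow factor of Coulomb scattering.
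Thus an arbitrarily weak Coulomb tail breaks the interval \eqref{a1} into a sequence of points,
makes the spectrum of $D(\lambda)$ pure point, and removes the short-range part of $V$ from the answer.

We write $X\simeq Y$ if $X-Y$ is compact. We also write $\jap{x}=(1+\abs{x}^2)^{1/2}$, and
$P^\perp=I-P$ for an orthogonal projection $P$.

\textbf{2. Statement of results.}
Let $\h$ be a separable Hilbert space and $\H=L^2(\R,\h)$. Denote by $T$ the operator of
multiplication by the variable $\tau$ and set $K=-i\,d/d\tau$. Let $P$ be the spectral projection of $K$ onto
$(-\infty,0)$, and $\Pi_j$ that of $T$ onto $[j,j+1)$.
Operator valued functions of $\tau$ are identified with the corresponding multiplication operators.

We need two classes of perturbations. For $\rho>0$, the class $\M_\rho$ consists of the compact
operators $B$ such that for every $N$,
\begin{equation}
\norm{\Pi_jB\Pi_l}\leq C_N\jap{j}^{-\rho}\jap{j-l}^{-N},\qquad j,l\in\mathbb Z.
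\label{a3}
\end{equation}
The short-range class $\SR$ consists of the operators $B$ such that $\jap{T}^\alpha B$ and
$\jap{T}^\alpha B^*$ are compact for some $\alpha>1$.

Fix a function $g$ such that $g(0)=0$, $g'(0)=1$ and $g'$ is a positive Schwartz function.
The unperturbed operator is $g(K)$; its negative spectral projection is $P$.
Fix also a real $\chi\in C_0^\infty(\R)$ with $\chi(0)=1$.

\begin{hypothesis}\label{hyp1}
$L=g(K)+W$, where $W=W_L+W_S$, the operators $W_L\in\M_\rho$ and $W_S\in\SR$ are self-adjoint,
and $0<\rho\leq1$. Moreover, $\Ker L=\{0\}$.
\end{hypothesis}

Let $Q$ be the spectral projection of $L$ onto $(-\infty,0)$, and let $D=Q-P$.
We call $\psi\in L^2_{loc}(\R,\h)$ \emph{bounded} if $\sup_j\norm{\Pi_j\psi}<\infty$.
The operator $L$ extends in a natural way to such functions.

\begin{theorem}\label{th1}
Assume Hypothesis~\ref{hyp1}. There is a $C^1$ function $u$ on $\R$, whose values are unitary
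operators in $\h$, such that $u(\tau)-I$ is compact, $\norm{u'(\tau)}\leq C\jap{\tau}^{-\rho}$, and
the following holds.

(i) $D\simeq uPu^*-P$.

(ii) For each $h\in\h$, the equation $L\psi=0$ has a unique bounded solution with
$\norm{\Pi_j(\psi-uh)}\to0$ as $j\to\pm\infty$. Every bounded solution is of this form.

(iii) If $\rho>1/2$, one can take $u=u_1\Theta$. Here $\Theta(\tau)=I$ for $\tau\leq0$,
$\Theta(\tau)=S$ is constant for $\tau\geq1$, and
\begin{equation}
iu_1'=vu_1,\qquad u_1(0)=I,
\label{a4}
\end{equation}
where $v(\tau)=\Re\int\beta(\tau,\tau')\,d\tau'$ and $\beta$ is the integral kernel of $\chi(K)W_L\chi(K)$.
\end{theorem}

The operator $uPu^*-P$ is assembled from the Hankel operators $P^\perp uP$ and $P^\perp u^*P$.
If $W_L=0$, then $u=\Theta$ and $S$ is the scattering matrix; in this case we recover \eqref{a1}
(see the remark in section~4).

The second hypothesis describes a Coulomb tail.

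\begin{hypothesis}\label{hyp2}
Hypothesis~\ref{hyp1} holds with $\rho=1$, and
$$
\chi(K)W\chi(K)-\eta\,\phi(K)(T^2+\nu^2)^{-1/2}\phi(K)\in\SR .
$$
Here $\eta\ne0$ is real, $\nu$ is a positive self-adjoint operator in $\h$ with compact inverse,
and $\phi\in C_0^\infty(\R)$ is real with $\phi(0)=1$.
\end{hypothesis}

\begin{theorem}\label{th2}
Assume Hypothesis~\ref{hyp2}. Then
\begin{equation}
\s_{ess}(D)=\{0,\,-\sign\eta\}\cup\{\pm e^{-\pi\abs{\eta}n}: n=1,2,\dots\}.
\label{a5}
\end{equation}
In particular, $D$ has an orthonormal basis of eigenvectors.
\end{theorem}

\textbf{3. Example: Schr\"odinger operator.}
Let $d\geq1$ and $V=V_L+V_S$, where both terms are real, $V_L$ is bounded, and
\begin{equation}
\jap{x}^{1+\e}V_S(H_0+I)^{-1}\text{ is compact for some }\e\in(0,1].
\label{a6}
\end{equation}
We assume that $\lambda>0$ is not an eigenvalue of $H$. For the potentials $V_L$ below, this is automatic
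if $V_S=O(\jap{x}^{-1-\e})$, by the Kato--Agmon--Simon theorem \cite[Theorem XIII.58]{RS4}.

\begin{theorem}\label{th3}
(i) Suppose that for some $\rho\in(0,1]$,
\begin{equation}
\abs{(x\cdot\nabla)^nV_L(x)}\leq C_n\jap{x}^{-\rho},\qquad n=0,1,2,\dots
\label{a7}
\end{equation}
Then, in the representation described in section~2, $D(\lambda)=D$ for an operator $L$
that satisfies Hypothesis~\ref{hyp1} with $\h=L^2(\mathbb S^{d-1})$.
Hence Theorem~\ref{th1} applies to $D(\lambda)$.

(ii) Suppose that $V_L$ is smooth and $V_L(x)=Z/\abs{x}$ for $\abs{x}\geq1$, with $Z\neq0$.
Then $\s_{ess}(D(\lambda))$ is the set \eqref{a5} with $\eta=Z/(2\sqrt\lambda)$.

(iii) Suppose that $V_L$ is smooth, and homogeneous of degree $-\rho\in(-1,0)$ for $\abs{x}\geq1$.
Then $\s_{ess}(D(\lambda))$ equals $\{-1,0\}$ if $V_L>0$ on the unit sphere, and $\{0,1\}$ if $V_L<0$ there.
It equals $[-1,1]$ if $V_L$ has a zero on the unit sphere at which $\nabla V_L\neq0$.
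\end{theorem}

Part (ii) includes the hydrogen Hamiltonian. Condition \eqref{a7} involves only radial derivatives,
as in Lavine's theorem on absolute continuity \cite{Lavine}. It is satisfied by the anisotropic potentials
$-\jap{x'}^{-\rho_1}\jap{x''}^{-\rho_2}$, $x=(x',x'')$, $\rho_1,\rho_2>0$; for potentials of this type the
wave operators can exist without being complete \cite{Y1}.
Part (iii) covers an open dense set of homogeneous potentials when $d\geq2$.
We do not compute the spectrum for anisotropic potentials of degree $-1$; for these we obtain only
the reduction given by Theorem~\ref{th1}.

\textbf{4. Earlier work.}
The study of $D(\lambda)$ began with Krein's example, which was analysed in \cite{KM}.
Formula \eqref{a1} and a description of the absolutely continuous spectrum are due to \cite{P1}.
They were developed further in \cite{P2,PY1,PY2}. The spectral density of $D(\lambda)$ was found
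in \cite{FP}; the related traces govern Anderson's orthogonality catastrophe \cite{GKMO}.
These results on scattering rely on boundary values of the resolvent sandwiched by factors of $V$,
and so concern short-range or trace class perturbations.
We know of no earlier result on $\s_{ess}(D(\lambda))$ for a long-range $V$.

Lemma~\ref{l4} below is the short-range case of Theorem~\ref{th1}. It is a version of the argument of
\cite{P1,PY1}, and is close to the formulas that express wave operators through the generator of
dilations \cite{KR}. The new steps are the reduction to this case (Lemma~\ref{l5}) and the
relation \eqref{c5} behind Theorem~\ref{th2}. The reduction is modelled on the Weierstrass--Malgrange
preparation theorem. The relation is a form of the defining relation of the quantum disc \cite{KL}.
For potentials that are smooth in all variables, the asymptotics of generalised eigenfunctions
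were found in \cite{GY}. Hankel operators that commute with a discrete group of dilations, and their
flat bands, are studied in \cite{PS}; the symbol $u_\infty$ in section~3 is of this kind.

\section{Proof of Theorem~\ref{th3}}

We shall use a consequence of Halmos' two projection theorem \cite{Halmos}.
For orthogonal projections $P$, $Q$, put
$$
\Sigma_+=\s_{ess}(P^\perp QP^\perp)\setminus\{0\},\qquad
\Sigma_-=\s_{ess}(PQ^\perp P)\setminus\{0\}.
$$
Then
\begin{equation}
\s_{ess}(Q-P)\setminus\{0\}=\sqrt{\Sigma_+}\cup\bigl(-\sqrt{\Sigma_-}\bigr),
\qquad \Sigma_+\setminus\{1\}=\Sigma_-\setminus\{1\}.
\label{b1}
\end{equation}

1. \emph{The representation.} Let $k=\sqrt\lambda$, $p=-i\nabla$ and $\h=L^2(\mathbb S^{d-1})$.
To $f\in L^2(\R^d)$ with Fourier transform $\hat f$ we assign the function
$$
(2\pi)^{-1/2}\int_\R e^{i\tau\kappa}(ke^\kappa)^{d/2}\hat f(ke^\kappa\omega)\,d\kappa,
\qquad \tau\in\R,\quad\omega\in\mathbb S^{d-1}.
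$$
This is a unitary map onto $L^2(\R,\h)$, under which
$$
T=\tfrac12(x\cdot p+p\cdot x),\qquad K=\log(\abs{p}/k),\qquad H_0=\lambda e^{2K}.
$$
Choose $b>\norm{V_L}_\infty$ with $-b<\inf\s(H)$. Denote by $r_0$, $r_L$, $r$ the resolvents of
$H_0$, $H_0+V_L$, $H$ at the point $-b$. Put
$$
F(E)=c\Bigl(\frac1{\lambda+b}-\frac1{E+b}\Bigr),\qquad c=\frac{(\lambda+b)^2}{2\lambda},\qquad L=F(H).
$$
Then $F(H_0)=g(K)$, where $g(\kappa)=F(\lambda e^{2\kappa})$ has the required properties.
Since $F$ is increasing and $F(\lambda)=0$, we have $P=E_0(\lambda)$, $Q=E(\lambda)$ and $\Ker L=\{0\}$.
Finally, $L=g(K)+W_L+W_S$ with the self-adjoint operators
$$
W_L=c\,r_0V_Lr_L,\qquad W_S=c\,r_LV_Sr .
$$

2. \emph{Proof of (i).} The resolvents $r_0$ and $r_L$ map $\jap{x}^{-\alpha}L^2$ into
$\jap{x}^{-\alpha}H^2$, and $T^2$ maps $\jap{x}^{-2}H^2$ into $L^2$. By interpolation,
\begin{equation}
\jap{T}^\alpha r_0\jap{x}^{-\alpha}\ \text{ and }\ \jap{T}^\alpha r_L\jap{x}^{-\alpha}
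\ \text{ are bounded for } 0\leq\alpha\leq2.
\label{b2}
\end{equation}
Together with \eqref{a6}, this gives $W_S\in\SR$.

The operator $W_L$ is compact. We have $i[T,H_0]=-2H_0$ and $i[T,V_L]=x\cdot\nabla V_L$.
Therefore the multiple commutator $\ad_T^nW_L$ is a finite sum of terms
$r_0B_1\bigl((x\cdot\nabla)^jV_L\bigr)B_2$, where $B_1$ is a polynomial in $r_0$ and $B_2$ is bounded.
By \eqref{a7} and \eqref{b2}, $\jap{T}^\rho\ad_T^nW_L$ is bounded for all $n$.
For any operator $B$ and $\abs{j-l}\geq2$, the elementary bound for Sylvester's equation gives
\begin{equation}
\norm{\Pi_jB\Pi_l}\leq(\abs{j-l}-1)^{-n}\norm{\Pi_j(\ad_T^nB)\Pi_l}.
\label{b3}
\end{equation}
Hence $W_L\in\M_\rho$.

3. \emph{Proof of (ii).} We check Hypothesis~\ref{hyp2}. We have
$W_L=c\,r_0V_Lr_0-c\,r_0V_Lr_LV_Lr_0$, and the last term is in $\SR$ by \eqref{b2} with $\alpha=3/2$.
So it remains to consider $\chi(K)r_0V_Lr_0\chi(K)$. Note that $\chi(K)r_0$ is a function of $p$ of
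the class $C_0^\infty(\R^d\setminus\{0\})$.

Let $d\geq2$. The function $V_L-Z/\abs{x}$ is integrable and compactly supported. Replacing $V_L$ by
$Z/\abs{x}$ therefore changes our operator by one with a Schwartz kernel, which is in $\SR$.
On the spherical harmonics of degree $\ell$ one has (see \cite{Herbst,Y2})
$$
\abs{x}^{-1}=\abs{p}^{1/2}\mu_\ell(T)\abs{p}^{1/2},\qquad
\mu_\ell(\tau)=\frac12\left|\frac{\Gamma((\nu+i\tau)/2)}{\Gamma((\nu+1+i\tau)/2)}\right|^2,
$$
where $\nu=\ell+(d-1)/2$. We regard $\nu$ and $\mu(\tau)=\oplus_\ell\,\mu_\ell(\tau)$ as operators in $\h$. Then
$$
c\,\chi(K)r_0\frac{Z}{\abs{x}}r_0\chi(K)=\frac{Z}{2k}\,\phi(K)\mu(T)\phi(K),\qquad
\phi(\kappa)=\chi(\kappa)e^{\kappa/2}\frac{\lambda+b}{\lambda e^{2\kappa}+b}.
$$
By Stirling's formula, $\mu_\ell(\tau)=(\tau^2+\nu^2)^{-1/2}+O((\tau^2+\nu^2)^{-1})$ uniformly in $\ell$.
The error term contributes an operator from $\M_2\subset\SR$. This proves Hypothesis~\ref{hyp2} with $\eta=Z/(2k)$.

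Let $d=1$. We may assume that $V_L$ is even. The odd functions on $\R$ can be identified with the
radial functions on $\R^3$, so on this subspace the above applies with $\nu=1$.
The operator $\sign p$ commutes with $T$ and $K$ and exchanges odd and even functions.
Its commutator with $\chi(K)r_0V_Lr_0\chi(K)$ has a Schwartz kernel, because $\hat V_L$ is smooth away from zero.
So Hypothesis~\ref{hyp2} holds with $\nu=I$. In both cases, (ii) follows from Theorem~\ref{th2}.

4. \emph{Proof of (iii): the upper bound.} Let $V_L>0$ on the unit sphere. We claim that $P^\perp Q$ is compact.
Take a smooth dyadic partition of unity $\sum_{n\geq0}\zeta_n=1$, where $\zeta_n$ is supported in
$\{N/2\leq\abs{x}\leq2N\}$, $N=2^n$, for $n\geq1$. Each $\zeta_nQ$ is compact, so it suffices to prove that
\begin{equation}
\norm{P^\perp\zeta_nQ}\leq CN^{-(1-\rho)/2}\quad\text{for large }n.
\label{b4}
\end{equation}
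Put $\gamma=(1+\rho)/2$. Choose a real $\theta\in C_0^\infty(\R^d)$ such that the functions
$\theta_j(x)=\theta(N^{-\gamma}x-j)$, $j\in\mathbb Z^d$, satisfy $\sum\theta_j^2=1$.
Keep only those $j$ for which $\theta_j\zeta_n\not\equiv0$, and set $V_j=V_L(N^\gamma j)$.
Then $V_j\geq c_0N^{-\rho}$, and $V_L-V_j=O(N^{-\gamma})$ on the support of $\theta_j$.
Define contractions from $L^2(\R^d)$ to $\oplus_jL^2(\R^d)$ by
$\Xi_0f=(\theta_jf)_j$ and $\Xi f=(\theta_j\zeta_nf)_j$, so that $\Xi_0^*\Xi=\zeta_n$. Put
$$
L_0=F(H_0),\qquad L_0'=\oplus_jF(H_0),\qquad L'=\oplus_jF(H_0+V_j).
$$
The supports of the $\theta_j$ have bounded overlap, and $\nabla\theta_j=O(N^{-\gamma})$.
The resolvent identity and \eqref{a6} thus give
\begin{equation}
\norm{\Xi L-L'\Xi}+\norm{\Xi_0L_0-L_0'\Xi_0}\leq CN^{-\gamma}.
\label{b5}
\end{equation}
Let $\varphi$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and let $\delta=c_1N^{-\rho}$.
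If $c_1$ is small enough, the inequalities $F(E)>-\delta$ and $F(E+V_j)<\delta$ are incompatible. Hence
$\varphi(-L_0'/\delta)\varphi(L'/\delta)=0$. The Fourier transform of $\varphi'$ is integrable, so \eqref{b5} implies
$$
\norm{\Xi\varphi(L/\delta)-\varphi(L'/\delta)\Xi}+\norm{\Xi_0\varphi(-L_0/\delta)-\varphi(-L_0'/\delta)\Xi_0}
\leq CN^{\rho-\gamma}.
$$
Since $P^\perp\zeta_nQ=P^\perp\varphi(-L_0/\delta)\,\Xi_0^*\,\Xi\,\varphi(L/\delta)Q$, we obtain \eqref{b4}.

Thus $\Sigma_+$ is empty, and \eqref{b1} gives $\s_{ess}(D(\lambda))\subset\{-1,0\}$.
If $V_L<0$ on the sphere, the same argument applies to $P\zeta_nQ^\perp$ and gives
$\s_{ess}(D(\lambda))\subset\{0,1\}$.

5. \emph{Proof of (iii): the lower bound.} Fix $\omega\in\mathbb S^{d-1}$, a vector $\xi$ with $\abs{\xi}=k$,
and $\gamma\in(0,1)$. Define unitary operators
$$
(U_nf)(x)=n^{-\gamma d/2}e^{i\xi\cdot x}f\bigl(n^{-\gamma}(x-n\omega)\bigr),
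$$
which tend weakly to zero as $n\to\infty$. Suppose that $n^\gamma V_L(n\omega+n^\gamma y)$ converges locally
uniformly to an affine function $w(y)$. By \eqref{a6}, $n^\gamma\norm{V_SU_nf}\to0$ for $f\in C_0^\infty$. Therefore
$$
n^\gamma U_n^*(H-\lambda)U_nf\to(2\xi\cdot p+w)f,\qquad f\in C_0^\infty(\R^d).
$$
The limit operator is essentially self-adjoint on $C_0^\infty$ and has no eigenvalues.
The same holds for $H_0$, with $w=0$. It follows that $U_n^*D(\lambda)U_n$ converges strongly to
$$
D_\infty=\mathbf 1_{(-\infty,0)}(2\xi\cdot p+w)-\mathbf 1_{(-\infty,0)}(2\xi\cdot p),
$$
and by Weyl's criterion $\s(D_\infty)\subset\s_{ess}(D(\lambda))$.

If $V_L(\omega)\ne0$, take $\gamma=\rho$. Then $w$ is the constant $V_L(\omega)$, and
$\s(D_\infty)=\{0,-\sign V_L(\omega)\}$.

If $V_L(\omega)=0$ and $\nabla V_L(\omega)\neq0$, take $\gamma=(1+\rho)/2$ and $\xi$ parallel to $\nabla V_L(\omega)$.
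Then $w(y)=\nabla V_L(\omega)\cdot y$, and the two operators in $D_\infty$ form a canonical pair up to a real factor.
The compression of one of the two projections to the kernel of the other is thus a direct sum of Toeplitz
operators whose symbol is the indicator of a half-line. By the Hartman--Wintner theorem its spectrum is $[0,1]$.
Now \eqref{b1} gives $\s(D_\infty)=[-1,1]$. \qed

\section{Proof of Theorems~\ref{th1} and \ref{th2}}

Let $\A$ be the $*$-algebra of bounded operators that satisfy \eqref{a3} with $\rho=0$.
It contains all bounded multiplication operators. By \eqref{b3}, it also contains $f(K)$ whenever $f$ and all its
derivatives are bounded. Its elements preserve the class of bounded functions and the spaces
$\H_s=\jap{T}^{-s}\H$, $s\in\R$. One checks directly that
\begin{equation}
\A\M_\s\A\subset\M_\s,\quad \M_\s\M_{\s'}\subset\M_{\s+\s'},\quad \A\SR\A\subset\SR,\quad
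\M_\s\subset\SR\ \text{ for }\s>1.
\label{c1}
\end{equation}
The norms $\sum_m(1+\abs{m})^N\sup_j\norm{\Pi_jB\Pi_{j+m}}$ on $\A$ are submultiplicative, so $\A$ is closed
under taking exponentials. Hence $e^C-I-C\in\M_{2\s}$ for $C\in\M_\s$.

The following class consists of the perturbations that vanish on the energy shell $K=0$:
$$
\N_\s=\M_\s\,g(K)+g(K)\,\M_\s\subset\M_\s .
$$
If $f$ is bounded together with its derivatives and $f(0)=1$, then $(1-f)/g$ is also bounded together with its derivatives. Therefore
\begin{equation}
f(K)B-B\in\N_\s,\qquad Bf(K)-B\in\N_\s\qquad\text{for all }B\in\M_\s.
\label{c2}
\end{equation}

Both theorems rest on two lemmas, which are proved in section~4.

\begin{lemma}\label{l4}
Let $L=g(K)+B$, where $B=B^*\in\SR$ and $\Ker L=\{0\}$.

(i) For each $\s>0$ there is $\e>0$ such that
$\norm{\jap{T}^{-\s}(L-iy)^{-1}}\leq C\abs{y}^{\e-1}$ for $0<\abs{y}\leq1$.

(ii) There is a smooth unitary valued function $\Theta$, with $\Theta(\tau)-I$ compact, equal to $I$ for
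$\tau\leq0$ and to a constant $S$ for $\tau\geq1$, such that statements (i) and (ii) of
Theorem~\ref{th1} hold with $u=\Theta$.
\end{lemma}

\begin{lemma}\label{l5}
Let $\s>0$ and $B=B^*\in\M_\s$.

(i) Let $\beta$ be the kernel of $\chi(K)B\chi(K)$ and $v(\tau)=\Re\int\beta(\tau,\tau')\,d\tau'$.
Then $v$ is continuous, its values are compact and self-adjoint, $\norm{v(\tau)}\leq C\jap{\tau}^{-\s}$, and
$B-\chi(K)v\chi(K)\in\N_\s$.

(ii) Let $v$ be any function with these properties, and let $u_1$ solve \eqref{a4}.
Then there is $C\in\M_\s$ such that, with $G=e^C$,
$$
G^*u_1^*(g(K)+B)u_1G-g(K)\in\M_{2\s}.
$$
\end{lemma}

We shall also use the formula
\begin{equation}
\sign L=\frac1\pi\int_\R(L-iy)^{-1}dy,
\label{c3}
\end{equation}
valid for a self-adjoint $L$ with trivial kernel. The integral is a principal value at $0$ and at $\infty$, in the strong sense.

\begin{proof}[Proof of Theorem~\ref{th1}]
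1. Apply Lemma~\ref{l5} with $\s=\rho,2\rho,4\rho,\dots$, starting from $B=W_L$, and carry the short-range term along
by means of \eqref{c1}. After $n$ steps, where $2^n\rho>1$, we obtain
$$
J^*LJ=L_n,\qquad L_n-g(K)\in\SR,\qquad J=u_1G_1\cdots u_nG_n .
$$
Put $u_0=u_1\cdots u_n$. Since $\M_\rho$ is invariant under conjugation by the $u_j$, we can write $J=u_0G$, where
$G$ and $G^{-1}$ belong to $I+\M_\rho$. As $J$ is invertible, $\Ker L_n=\{0\}$.

Let $\Theta$ be the function given by Lemma~\ref{l4} for $L_n$, and set $u=u_0\Theta$. The stated regularity of $u$
follows from \eqref{a4}. If $\rho>1/2$, then $n=1$, which proves (iii).

2. Let $L'=u_0^*Lu_0$ and $\tilde G=(G^*)^{-1}$. Then $\tilde GL_n=L'G$, and so
$$
(L'-iy)^{-1}\tilde G-\tilde G(L_n-iy)^{-1}=-(L'-iy)^{-1}L'\,(\tilde G-G)\,(L_n-iy)^{-1}.
$$
The right hand side is compact, because $\tilde G-G\in\M_\rho$. Its norm is $O(y^{-2})$ at infinity.
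Near $y=0$ we use $\norm{(L'-iy)^{-1}L'}\leq1$, the boundedness of $(\tilde G-G)\jap{T}^\rho$, and Lemma~\ref{l4}(i).
These give the bound $O(\abs{y}^{\e-1})$. By \eqref{c3}, $(\sign L')\tilde G\simeq\tilde G\sign L_n$.
Since $\tilde G\simeq I$, we get
$$
\sign L=u_0(\sign L')u_0^*\simeq u_0(\sign L_n)u_0^*\simeq u(\sign K)u^* .
$$
This proves (i).

3. The operators $J$ and $J^*$ are bijections of the class of bounded functions. Hence the bounded solutions of $L\psi=0$
are exactly the functions $\psi=u_0G\psi'$, where $\psi'$ is a bounded solution of $L_n\psi'=0$.
Moreover, $\norm{\Pi_j(G-I)\psi'}=O(\jap{j}^{-\rho})$. So (ii) follows from Lemma~\ref{l4}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
1. Put $v(\tau)=\eta(\tau^2+\nu^2)^{-1/2}$ and
$$
B=W_L-\chi(K)W_L\chi(K)+\phi(K)v\phi(K)\in\M_1 .
$$
Hypothesis~\ref{hyp2} gives $W-B\in\SR$, and \eqref{c2} gives $B-\chi(K)v\chi(K)\in\N_1$.
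We can therefore run the proof of Theorem~\ref{th1} with this $B$ and this $v$. It yields
$$
Q\simeq uPu^*,\qquad u=u_1\Theta,\qquad u_1(\tau)=\exp\bigl(-i\eta\arsinh(\tau\nu^{-1})\bigr).
$$
Consider the Hankel operators $\Gamma=P^\perp uP$ and $\Gamma_*=P^\perp u^*P$. Then
\begin{equation}
P^\perp QP^\perp\simeq\Gamma\Gamma^*,\qquad PQ^\perp P\simeq\Gamma_*^*\Gamma_* .
\label{c4}
\end{equation}
Put $q=e^{-\pi\eta}$, so that $q\neq1$. The main point is the relation
\begin{equation}
\Gamma\simeq-q\,\nu^{i\eta}S\,\Gamma_*\,\nu^{-i\eta}.
\label{c5}
\end{equation}

2. Let us prove \eqref{c5}. Denote by $H^\infty_-$ the class of operator valued functions that are bounded and analytic in the
lower half-plane. If $f\in H^\infty_-$, then $P^\perp fP=0$.

For a number $\nu>0$, write $\tau=\nu\sinh t$. Then $\cosh(t+i\pi/2)=i\tau/\nu$, and
$$
e^{-i\eta t}+qe^{i\eta t}=2q^{1/2}\cos\bigl(\eta(t+i\pi/2)\bigr)=2q^{1/2}\cos\bigl(\eta\arcosh(i\tau/\nu)\bigr).
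$$
Since the cosine is even, $\cos(\eta\arcosh z)$ is analytic in $\mathbb C\setminus(-\infty,-1]$; it is also bounded there.
Hence
\begin{equation}
u_1+qu_1^*\in H^\infty_-.
\label{c6}
\end{equation}

Put $u^\sharp=\nu^{i\eta}Su^*\nu^{-i\eta}$ and $f=(u-u_1)+q(u^\sharp-u_1^*)$. The function $f$ is continuous and has compact values, and
$$
f=u_1(S-I)\ \text{ for }\tau\geq1,\qquad f=q\,\nu^{i\eta}(S-I)u_1^*\nu^{-i\eta}\ \text{ for }\tau\leq0 .
$$
We have $u_1(-\tau)=u_1(\tau)^*$, and
\begin{equation}
(2\tau)^{i\eta}u_1(\tau)\to\nu^{i\eta},\qquad\tau\to+\infty,
\label{c7}
\end{equation}
in the strong sense, together with the adjoints. Since $S-I$ is compact, it follows that in the operator norm
\begin{align*}
f(\tau)&=(2\tau)^{-i\eta}\nu^{i\eta}(S-I)+o(1),&&\tau\to+\infty,\\
f(\tau)&=q\,\abs{2\tau}^{-i\eta}\nu^{i\eta}(S-I)+o(1),&&\tau\to-\infty.
\end{align*}
The function $(2\tau-2i)^{-i\eta}\nu^{i\eta}(S-I)$ belongs to $H^\infty_-$ and has the same asymptotics at both ends.
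Its difference from $f$ is continuous, has compact values, and tends to zero at infinity.
By Hartman's theorem \cite{Peller}, the Hankel operator with such a symbol is compact.
Together with \eqref{c6}, this gives $P^\perp(u+qu^\sharp)P\simeq0$. Constant operators commute with $P$, so this is \eqref{c5}.

3. Next we show that $\Gamma$ is not compact. Choose $R_n\to\infty$ with $(2R_n)^{i\eta}=1$.
By \eqref{c7}, $u(R_n\tau)$ converges strongly to
$$
u_\infty(\tau)=\tau^{-i\eta}\nu^{i\eta}S\quad(\tau>0),\qquad
u_\infty(\tau)=\abs{\tau}^{i\eta}\nu^{-i\eta}\quad(\tau<0).
$$
The unitary dilations by $R_n$ commute with $P$ and tend weakly to zero. If $\Gamma$ were compact, we would therefore get
$P^\perp u_\infty P=0$, that is, $u_\infty\in H^\infty_-$. By the boundary uniqueness theorem, $u_\infty$ would be the analytic
continuation of $\tau^{-i\eta}\nu^{i\eta}S$ through the lower half-plane. On the negative half-line this continuation has norm
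$q\ne1$, whereas $u_\infty$ is unitary. This is a contradiction.

4. By \eqref{c4}, \eqref{c5} and step 3, the sets $\Sigma_\pm\subset(0,1]$ of \eqref{b1} are non-empty and
$$
\Sigma_+=q^2\Sigma_- .
$$
Let $\eta>0$, so that $q<1$. If $t\in\Sigma_-$ and $t<1$, then $t\in\Sigma_+$ by \eqref{b1}, and so $q^{-2}t\in\Sigma_-$.
As $\Sigma_-$ is bounded, repeating this step must lead to the point $1$. Thus $1\in\Sigma_-$, and every point of $\Sigma_-$ is a
power of $q^2$. Conversely, if $t\in\Sigma_-$, then $q^2t\in\Sigma_+\setminus\{1\}\subset\Sigma_-$. Hence
$$
\Sigma_-=\{1,q^2,q^4,\dots\},\qquad\Sigma_+=\{q^2,q^4,\dots\}.
$$
Since the essential spectrum is closed, \eqref{b1} gives \eqref{a5}. For $\eta<0$, exchange $\Sigma_+$ with $\Sigma_-$ and
$q$ with $q^{-1}$. Finally, a self-adjoint operator with countable spectrum has a basis of eigenvectors.
\end{proof}

\section{Hankel operators and division;\\ proof of Lemmas~\ref{l4} and \ref{l5}}

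We use two simple facts about an integral operator in $\H$ whose kernel $\beta(\tau,\tau')$ is piecewise continuous and has compact values.
It is compact if $\norm{\beta}\in L^2(\R^2)$. It belongs to $\M_\s$ if for all $N$,
\begin{equation}
\norm{\beta(\tau,\tau')}\leq C_N\jap{\tau}^{-\s}\jap{\tau-\tau'}^{-N}.
\label{d1}
\end{equation}

\textbf{1. The short-range case.}

\begin{proof}[Proof of Lemma~\ref{l4}]
1. \emph{The free resolvent.} Take $\alpha\in(1,2)$ such that $\jap{T}^\alpha B$ is compact. By interpolation,
$B$ maps $\H_{-t}$ to $\H_{\alpha-t}$ for $0\leq t\leq\alpha$. Fix $s\in(1/2,\alpha/2)$ and put $\Lambda=\jap{T}^{-s}$.
Then $B=\Lambda B_0\Lambda$ with a compact self-adjoint $B_0$. Denote
$$
R_0(z)=(g(K)-z)^{-1},\qquad R(z)=(L-z)^{-1},\qquad Y(z)=\Lambda R_0(z)\Lambda .
$$
For $0<y\leq1$ we have $R_0(iy)=(K-iy)^{-1}+m_y(K)$, where
$$
((K-iy)^{-1}f)(\tau)=i\int_{-\infty}^\tau e^{-y(\tau-\tau')}f(\tau')\,d\tau',\qquad
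m_y(\kappa)=\frac{\kappa-g(\kappa)}{(g(\kappa)-iy)(\kappa-iy)} .
$$
The function $m_0$ is bounded together with its derivatives, and $\abs{m_y-m_0}\leq Cy+Cy/(\abs{\kappa}+y)$.
Also, $\norm{\Lambda f(K)}\leq C\norm{f}_{L^2}$ for any scalar function $f$. Estimating the scalar kernel of the first term in the
Hilbert--Schmidt norm, we conclude that $\norm{Y(iy)-Y(i0)}\leq Cy^\e$ for some $\e>0$, where
\begin{equation}
R_0(i0)f=i\int_{-\infty}^\tau f(\tau')\,d\tau'+m_0(K)f,\qquad f\in\H_s.
\label{d2}
\end{equation}
Define operators from $\h$ to $\H$ by $\iota h=\jap{\tau}^{-s}h$ and
$\Phi_y^\pm h=e^{-y\abs{\tau}}\mathbf 1_{\{\pm\tau>0\}}h$. Then $\norm{\Phi^\pm_y}=(2y)^{-1/2}$, and \eqref{d2} gives
\begin{equation}
Y(i0)-Y(i0)^*=i\,\iota\iota^* .
\label{d3}
\end{equation}
The squared $L^2(d\tau')$ distance between $e^{-y(\tau-\tau')}\mathbf 1_{\{\tau'<\tau\}}$ and $e^{y\tau'}\mathbf 1_{\{\tau'<0\}}$ equals
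$(1-e^{-y\abs{\tau}})/y\leq y^{2\e-1}\abs{\tau}^{2\e}$. Taking $\e<s-1/2$, we obtain
\begin{equation}
\Lambda R_0(iy)=i\,\iota(\Phi_y^-)^*+O(y^{\e-1/2}),\qquad
R_0(iy)\Lambda=i\,\Phi_y^+\iota^*+O(y^{\e-1/2}).
\label{d4}
\end{equation}

2. \emph{The operator $I+Y(i0)B_0$ is invertible.} Otherwise, by the Fredholm alternative, there is a non-zero $\psi\in\H_{-s}$ with
$\psi=-R_0(i0)f$, $f=B\psi$. Since $(\psi,B\psi)$ is real, \eqref{d3} gives $\int f\,d\tau=0$.
Suppose that $\psi\in\H_{-t}$ with $0\leq t\leq s$. Then $f\in\H_{\alpha-t}$, where $\alpha-t>1/2$.
By \eqref{d2} and Hardy's inequality, $\psi\in\H_{\alpha-1-t}$. After finitely many such steps we get $\psi\in\H$.
Then $L\psi=0$, contrary to the assumption.

It follows that $X(z)=B_0(I+Y(z)B_0)^{-1}$ is compact, $X(\bar z)=X(z)^*$, and $\norm{X(iy)-X(i0)}\leq Cy^\e$. The resolvent identity reads
\begin{equation}
R(z)=R_0(z)-R_0(z)\Lambda X(z)\Lambda R_0(z).
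\label{d5}
\end{equation}
By \eqref{d4} and \eqref{d5}, $\norm{\Lambda R(iy)}\leq C\abs{y}^{-1/2}$ for $0<\abs{y}\leq1$.
Interpolation with the bound $\norm{R(iy)}\leq\abs{y}^{-1}$ proves (i).

3. \emph{The scattering matrix.} Put $t_0=\iota^*X(i0)\iota$ and $S=I-it_0$. The operator $t_0$ is compact.
From \eqref{d3} and the identity
$$
X(i0)-X(i0)^*=-X(i0)\bigl(Y(i0)-Y(i0)^*\bigr)X(i0)^*
$$
we get $t_0-t_0^*=-it_0t_0^*$. Hence $SS^*=I$, and as $S\simeq I$, the operator $S$ is unitary.
Write $S=e^{iA}$ with a compact self-adjoint $A$. Put $\Theta(\tau)=e^{i\vartheta(\tau)A}$, where $\vartheta$ is real and smooth,
$\vartheta=0$ for $\tau\leq0$, and $\vartheta=1$ for $\tau\geq1$.

4. \emph{The spectral projection.} The difference $R(iy)-R_0(iy)$ is compact, and its norm is $O(y^{-2})$ at infinity.
For $0<y\leq1$, \eqref{d4} and \eqref{d5} give
$$
R(iy)-R_0(iy)=\Phi_y^+t_0(\Phi_y^-)^*+O(y^{\e-1}),
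$$
with a compact remainder. For $y<0$ we take adjoints. By \eqref{c3},
\begin{equation}
\sign L-\sign K\simeq\frac1\pi(\Omega+\Omega^*),\qquad
\Omega(\tau,\tau')=t_0\,\frac{1-e^{-(\tau-\tau')}}{\tau-\tau'}\,\mathbf 1_{\{\tau>0>\tau'\}} .
\label{d6}
\end{equation}
On the other hand, $\sign K$ is the singular integral operator with the kernel $i/(\pi(\tau-\tau'))$.
So $\Theta(\sign K)\Theta^*-\sign K$ has the kernel
$$
\frac{i\,(\Theta(\tau)\Theta(\tau')^*-I)}{\pi(\tau-\tau')} .
$$
This kernel is bounded and has compact values. It vanishes if $\tau,\tau'\leq0$ or $\tau,\tau'\geq1$, and equals
$t_0/(\pi(\tau-\tau'))$ if $\tau\geq1$, $\tau'\leq0$. Therefore the norm of its difference from the kernel in \eqref{d6} is square integrable.
This proves $\sign L\simeq\Theta(\sign K)\Theta^*$, that is, $Q\simeq\Theta P\Theta^*$.

5. \emph{Bounded solutions.} Let $\psi$ be bounded and $L\psi=0$. Then $\psi\in\H_{-s}$ and $B\psi\in\H_s$.
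The function $\psi+R_0(i0)B\psi$ is bounded and is annihilated by $g(K)$. As the only zero of $g$ is the simple zero at the origin,
this function is a constant $h\in\h$. By step 2, for each $h$ the equation $\psi+R_0(i0)B\psi=h$ has exactly one solution in $\H_{-s}$, namely
$$
\psi=h-R_0(i0)f,\qquad f=\Lambda X(i0)\iota h .
$$
This $\psi$ is bounded and satisfies $L\psi=0$. Since $\int f\,d\tau=t_0h$, formula \eqref{d2} shows that
$\norm{\Pi_j(\psi-\Theta h)}\to0$ as $j\to\pm\infty$. This completes the proof of (ii).
\end{proof}

\begin{remark*}
The formula $S=I-it_0$ is the stationary representation of the scattering matrix.
The scalar Hankel operator in \eqref{d6} has the spectrum $[0,\pi]$ (see \cite{P1}), and $D=-\frac12(\sign L-\sign K)$.
So \eqref{d6} gives \eqref{a1}, with $a=\norm{t_0}/2$.
\end{remark*}

\textbf{2. Reduction to the short-range case.}
We abbreviate $\chi(K)$ and $g(K)$ to $\chi$ and $g$.

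\begin{proof}[Proof of Lemma~\ref{l5}]
1. \emph{Division by $g$.} The operator $\chi$ is the convolution with a Schwartz function $\check\chi$ whose integral is $1$.
Hence the kernel $\beta$ of $\chi B\chi$ is continuous, has compact values, and satisfies \eqref{d1}.
So $b(\tau)=\int\beta(\tau,\tau')\,d\tau'$ is continuous, has compact values, and is $O(\jap{\tau}^{-\s})$.

The operator $B_1=\chi B\chi-b\chi$ has the kernel
$$
\beta_1(\tau,\tau')=\beta(\tau,\tau')-b(\tau)\check\chi(\tau-\tau'),
$$
which satisfies \eqref{d1} and has zero integral in $\tau'$. Therefore the kernel
$\int_{-\infty}^{\tau'}\beta_1(\tau,t)\,dt$ also satisfies \eqref{d1}, and defines an operator $C_1\in\M_\s$.
Integration by parts gives $B_1=-iC_1K$. Take $\tilde\chi\in C_0^\infty(\R)$ equal to $1$ on the support of $\chi$. Then
$$
B_1=B_1\tilde\chi(K)=-iC_1\,\frac{K\tilde\chi(K)}{g(K)}\;g\in\N_\s .
$$
By \eqref{c2}, the operators $B$, $\chi B\chi$, $b\chi$ and $\chi b\chi$ thus coincide modulo $\N_\s$.
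The class $\N_\s$ is closed under taking adjoints, so we may take real parts. This proves (i).

2. \emph{The gauge transformation.} Write $g'(\kappa)=\int\gamma(t)e^{it\kappa}dt$. Here $\gamma$ is a Schwartz function with
$\int\gamma=g'(0)=1$, and
$$
g(\kappa)=\int_\R\gamma(t)\,\frac{e^{it\kappa}-1}{it}\,dt .
$$
Since $e^{itK}$ is the shift by $t$, we obtain
$$
u_1gu_1^*-g=\int_\R\gamma(t)\,\frac{u_1(T)u_1(T+t)^*-I}{it}\,e^{itK}\,dt .
$$
Iterating \eqref{a4} once gives
$$
\frac{u_1(\tau)u_1(\tau+t)^*-I}{it}=\int_0^1v(\tau+\theta t)\,d\theta+O\bigl(\jap{t}^{1+2\s}\jap{\tau}^{-2\s}\bigr),
$$
where all terms have compact values. By \eqref{d1}, it follows that
\begin{equation}
u_1gu_1^*-g-B_v\in\M_{2\s},\qquad
B_v=\int_\R\int_0^1\gamma(t)\,e^{i\theta tK}\,v\,e^{i(1-\theta)tK}\,d\theta\,dt\in\M_\s .
\label{d7}
\end{equation}
By \eqref{c2}, $B_v-\chi B_v\chi\in\N_\s$. The operator $\chi B_v\chi$ is given by the same integral, with $\chi v\chi\in\M_\s$ in place of $v$.
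We apply \eqref{c2} under this integral, with $f(\kappa)=e^{i\theta t\kappa}$ and $f(\kappa)=e^{i(1-\theta)t\kappa}$.
This is legitimate, because the norms in $\A$ of $e^{itK}$ and of $(e^{itK}-I)/g(K)$ grow at most polynomially in $t$.
We get $B_v-\chi v\chi\in\N_\s$, and hence $B-B_v\in\N_\s$.

3. \emph{The congruence.} The operator $B-B_v$ is self-adjoint, so it can be written as $C_2g+gC_2^*$ with $C_2\in\M_\s$.
By \eqref{d7}, replacing $g$ by $u_1gu_1^*$ in this expression changes it by an element of $\M_{2\s}$.
Using \eqref{d7} once more, we find
$$
u_1^*(g+B)u_1=g+C_3g+gC_3^*+B_2,\qquad C_3=u_1^*C_2u_1\in\M_\s,\quad B_2\in\M_{2\s}.
$$
Take $C=-C_3^*$ and $G=e^C$. Modulo $\M_{2\s}$ we have $G=I-C_3^*$ and $G^*=I-C_3$.
In the product $G^*u_1^*(g+B)u_1G$ the terms linear in $C_3$ cancel, and by \eqref{c1} all remaining terms other than $g$ belong to $\M_{2\s}$.
This proves (ii).
\end{proof}

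\end{document}
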